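\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title[An elementary proof of outlier separation in the $UA$ model]{An elementary proof of outlier separation\\ in the $UA$ model}
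\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dubach and Reker on the emergence of an outlier under a rank-one multiplicative perturbation of a unitary matrix. The hypotheses are unchanged, and no complex analysis is needed: one inequality locates the eigenvalues, and the determinant counts them. For Haar-distributed matrices, we derive the regularity hypothesis from a single exponential moment bound.
\end{abstract}

\maketitle

\section*{Introduction}

A perturbation of rank one can pull a single eigenvalue away from the spectrum of a large random matrix. Many instances are described in the surveys \cite{Forrester,DR_survey}. This note concerns the $UA$ model of Fyodorov \cite{Fyodorov}, which comes from scattering theory in discrete time: an $N\times N$ unitary matrix is damped by a factor $t$ in one direction. Two kinds of results are available for large $N$.
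\begin{enumerate}[label=(\roman*)]
\item For $t$ of order $N^{-1/2}$ and a Haar-distributed matrix, the eigenvalues converge to the zeros of a Gaussian power series. This is due to Forrester and Ipsen \cite{ForresterIpsen}, and was extended to other ensembles by Fares \cite{Fares} and by Li, Liu and Najnudel \cite{LLN}.
\item Below this timescale one eigenvalue is isolated near the origin, and above it the whole spectrum is close to the unit circle. Dubach and Reker \cite{DR} proved this, uniformly in time and under general assumptions, by adapting a method of Dubach and Erd\H{o}s \cite{DubachErdos}.
\end{enumerate}
Our aim is to simplify the proof of (ii). Statements from \cite{DR} are numbered as in its arXiv version, and none of them is used as an input.

\subsection*{Definitions and notations.}
We write $D(0,r)=\{|z|<r\}$ and $\D=D(0,1)$. Eigenvalues are counted with algebraic multiplicity. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $N\to\infty$. It holds \emph{with overwhelming probability} (w.o.p.) if the probability of its complement decays faster than any power of $N$.

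Following \cite{DR}, a family of matrices $G(t)$ has a \emph{strongly separated outlier at the origin} for $t\in T$ if one can choose radii
\begin{equation}\label{radii}
r_i=c_i\frac{N^{\alpha_i}}{1+N^{\alpha_i}}\quad(i=1,2),\qquad c_1,c_2\in(0,1),\quad \alpha_1<\min(0,\alpha_2),
\end{equation}
so that w.h.p., for all $t\in T$ at once, exactly one eigenvalue of $G(t)$ lies in $D(0,r_1)$ and the other $N-1$ lie outside $D(0,r_2)$.

\subsection*{The model and the main theorem.}
Given a unitary matrix $U$ of size $N$ and a unit vector $v\in\C^N$, both possibly random, set
\[
G(t):=U\big(I_N-(1-t)vv^*\big),\qquad t\in(-1,1).
\]
Then $|\det G(t)|=|t|$ and $\|G(t)\|\le1$, so the spectrum lies in $\overline{\D}$. Let $m_k:=v^*(U^*)^kv$ and $\om:=\sqrt N m_1$. For $z\in\D$, define
\begin{equation}\label{def_W}
\W(z):=v^*(I_N-zU^*)^{-1}v=1+\frac{\om z}{\sqrt N}+\W_2(z),\qquad \W_2(z):=\sum_{k\ge2}m_kz^k .
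\end{equation}
The following hypotheses are Assumptions 2 and 3 of \cite{DR}.

\begin{assumption}[Regularity for $\W_2$]\label{assA}
For all $\delta,\eta>0$, w.o.p.,
\[
|\W_2(z)|\le \frac{N^{\eta}|z|^2}{\sqrt N(1-|z|)}\qquad\text{for all } z\in D(0,1-N^{-\delta}).
\]
\end{assumption}

\begin{assumption}[Regularity for $\om$]\label{assB}
For all $\eta>0$, w.h.p., $N^{-\eta}<|\om|<N^{\eta}$.
\end{assumption}

\begin{theorem}[Dubach and Reker {\cite[Thm.~1]{DR}}]\label{main}
Suppose that Assumptions \ref{assA} and \ref{assB} hold, and let $\alpha>\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item $G(t)$ has a strongly separated outlier at the origin for $|t|<N^{-\frac12-\alpha}$.
\item W.h.p., for all $|t|>N^{-\frac12+\alpha}$, every eigenvalue $\la$ of $G(t)$ satisfies $|\la|\ge 1-N^{-\alpha+\eps}$.
\end{enumerate}
\end{theorem}

In \cite{DR} the eigenvalues are also placed in the open disk $\D$, which is a separate matter. A unit eigenvector $x$ of $G(t)$ satisfies $|\la|^2=\|G(t)x\|^2=1-(1-t^2)|v^*x|^2$. Hence the spectrum lies in $\D$ if and only if no eigenvector of $U$ is orthogonal to $v$ (compare \cite[Sec.~2]{Fares}). This holds almost surely for Haar matrices, and under the simplicity assumption \cite[Assumption~1]{DR}. It does not follow from Assumptions \ref{assA} and \ref{assB} alone, since they survive the replacement of $(U,v)$ by $(U\oplus1,v\oplus0)$.

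\subsection*{An overview of the method: an empty circle and the determinant.}
From \cite{DR} we keep the eigenvalue equation $\W(\la)=1/(1-t)$ and the idea of comparing $\W$ with its affine part. There, the comparison is made through Rouch\'e's theorem: a random domain is constructed on which Rouch\'e's inequality holds, and three contours are checked to lie in it.

Here the comparison is made only at the eigenvalues. The triangle inequality then gives part (ii). It also shows that one fixed circle contains no eigenvalue at any sub-critical time, so the number of eigenvalues inside it does not depend on $t$. Each of them is $O(t)$ as $t\to0$, and the identity $|\det G(t)|=|t|$ leaves room for only one. Counting eigenvalues by continuity across a gap is a classical device, familiar from Gershgorin's theorem (see \cite{LiZhang}). Continuity arguments were also used for Hermitian outliers by Knowles and Yin \cite{KnowlesYin}.

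To apply Theorem \ref{main} to Fyodorov's original model, one must verify the assumptions for a Haar matrix. This is the longest argument in \cite{DR}. It bounds all moments of $\W_2(z)$ using Weingarten calculus, correlation functions and a hypergeometric identity, and then passes to all $z$ through a lattice. We bound the coefficients $m_k$ instead, which makes uniformity in $z$ automatic. The tools for this are classical: a Gaussian integral, the Heine--Szeg\H{o} identity and Hadamard's inequality.

\subsection*{Plan of the paper.}
Section \ref{sec_traj} contains the complete proof of Theorem \ref{main}, and Section \ref{sec_CUE} treats Haar matrices. The Appendix, which neither section needs, recovers the finer time-dependent estimates of \cite[Thm.~9]{DR}.

\section{Location of the eigenvalues}\label{sec_traj}

\subsection{Deterministic estimates.}
Fix $U$ and $v$ with $\om\ne0$, and suppose that for some $K>0$ and $R\in(0,1)$,
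\begin{equation}\label{hyp}
|\W_2(z)|\le\frac{K|z|^2}{\sqrt N(1-|z|)}\qquad\text{for all } z\in D(0,R).
\end{equation}
We set
\[
z_t:=\frac{\sqrt N}{\om}\,\frac{t}{1-t},\qquad \kappa:=\frac{K}{|\om|},\qquad \rho:=\frac1{1+2\kappa}.
\]

\begin{lemma}\label{lem_key}
Every eigenvalue $\la\in\D$ of $G(t)$ satisfies $\W(\la)=1/(1-t)$. If $|\la|<R$, then
\begin{equation}\label{key}
|\la-z_t|\le\frac{\kappa|\la|^2}{1-|\la|}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $G(t)x=\la x$ by $U^*$ and rearranging gives $x=(1-t)(v^*x)(I_N-\la U^*)^{-1}v$. As $x\neq0$, we have $v^*x\ne0$, and applying $v^*$ yields $(1-t)\W(\la)=1$. By \eqref{def_W} this reads $\la-z_t=-\sqrt N\,\W_2(\la)/\om$, so \eqref{key} follows from \eqref{hyp}.
\end{proof}

\begin{proposition}\label{prop_det}
Under \eqref{hyp}, the following holds for $t\in(-1,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $2|z_t|<\rho<R$, then $G(t)$ has exactly one eigenvalue with $|\la|\le\rho$, and this eigenvalue satisfies $|\la|\le2|z_t|$.
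\item If $|z_t|\ge2$, then every eigenvalue with $|\la|<R$ satisfies $1-|\la|\le2\kappa/|z_t|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (ii) is \eqref{key} combined with $|\la-z_t|\ge|z_t|/2$ and $|\la|<1$.

For (i), let $J:=\{t\in(-1,1):2|z_t|<\rho\}$. This is an open interval containing $0$, because $t/(1-t)$ is increasing. Let $t\in J$ and let $\la$ be an eigenvalue with $|\la|\le\rho$. Since $\kappa\rho/(1-\rho)=\frac12$, inequality \eqref{key} gives $|\la-z_t|\le|\la|/2$, whence
\begin{equation}\label{gap}
|\la|\le2|z_t|<\rho .
\end{equation}
So no eigenvalue meets the circle $|z|=\rho$ for $t\in J$. By continuity of the spectrum,\footnote{This needs only compactness. If $t_j\to t$ in $J$, the $N$-tuples of eigenvalues of $G(t_j)$ converge along a subsequence. The limit lists the eigenvalues of $G(t)$, because the characteristic polynomials converge. None of them is on the circle, so the counts for $t_j$ and $t$ eventually agree along the subsequence. The count is therefore locally constant on $J$.} the number $n$ of eigenvalues inside this circle is constant on $J$. We have $n\ge1$ because $G(0)v=0$. On the other hand, \eqref{gap} gives
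\[
|t|=|\det G(t)|\le(2|z_t|)^n=O(|t|^n)\qquad\text{as } t\to0,
\]
which forces $n\le1$.
\end{proof}

\subsection{Estimates under the regularity assumptions.}\label{sec_proof}
It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta:=\eps/4$, so that $4\eta<\alpha$, and let $N$ be large. W.h.p., $N^{-\eta}<|\om|<N^\eta$ and \eqref{hyp} holds with $K=N^\eta$ and $R=1-N^{-\alpha}$. We work on this event, which does not depend on $t$. On it,
\[
1<\kappa<N^{2\eta},\qquad \tfrac13N^{-2\eta}<\rho<\tfrac13<R .
\]

If $|t|<N^{-\frac12-\alpha}$, then $2|z_t|\le4N^{-\alpha+\eta}<\rho$. By Proposition \ref{prop_det}(i), one eigenvalue has modulus at most $4N^{-\alpha+\eta}$ and all others have modulus greater than $\frac13N^{-2\eta}$. The radii \eqref{radii} with $c_1=c_2=\frac13$, $\alpha_1=-3\eta$ and $\alpha_2=-2\eta$ lie strictly between these two bounds. This proves (i).

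If $|t|>N^{-\frac12+\alpha}$, then $|z_t|\ge\frac12N^{\alpha-\eta}\ge2$. By Proposition \ref{prop_det}(ii), every eigenvalue satisfies
\[
1-|\la|\le\max\big(1-R,\ 2\kappa/|z_t|\big)\le4N^{-\alpha+3\eta}\le N^{-\alpha+\eps}. \qedhere
\]
\end{proof}

\section{The CUE case}\label{sec_CUE}

In this section $N\ge2$, the matrix $U$ is Haar-distributed on the unitary group, and $v$ is independent of $U$. We reprove the following result \cite[Thm.~10]{DR}.

\begin{theorem}\label{thm_CUE}
In this setting, Assumptions \ref{assA} and \ref{assB} are satisfied.
\end{theorem}

The law of $U$ is invariant under unitary conjugation, so the law of $(m_k)_{k\geq1}$ does not depend on that of $v$. We may therefore choose $v$ as convenient.

\subsection{An exponential moment bound.}
Let $\re^{\ri\theta_1},\dots,\re^{\ri\theta_N}$ be the eigenvalues of $U$. For a continuous $2\pi$-periodic function $f$, put $\hat f_j=\frac1{2\pi}\int_0^{2\pi}f(\theta)\re^{-\ri j\theta}\,\dd\theta$. The Heine--Szeg\H{o} identity (see \cite{BumpDiaconis}) states that
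\[
\E\prod_{j=1}^Nf(\theta_j)=\det\big(\hat f_{j-l}\big)_{j,l=1}^N .
\]
If $f>0$, the matrix on the right is a Gram matrix of exponentials in $L^2(f\,\dd\theta/2\pi)$, hence positive definite. By Hadamard's inequality \cite[Sec.~7.8]{HornJohnson}, its determinant is at most the product of its diagonal entries. Thus
\begin{equation}\label{hadamard}
\E\prod_{j=1}^Nf(\theta_j)\le\big(\hat f_0\big)^N .
\end{equation}

\begin{lemma}\label{lem_exp}
For all $k\ge1$ and $\varphi\in\R$, we have $\E\exp\big(\sqrt N\Re(\re^{\ri\varphi}m_k)\big)\le2$.
\end{lemma}

\begin{proof}
Take $v=g/\|g\|$, where $g$ is a standard complex Gaussian vector independent of $U$. Then $\|g\|^2$ has mean $N$ and is independent of $(U,v)$. Let $H$ be the Hermitian part of $\re^{\ri\varphi}(U^*)^k$. Its eigenvalues are $\cos(k\theta_j-\varphi)$, and $\Re(\re^{\ri\varphi}m_k)=v^*Hv$. With $s=N^{-1/2}$, we obtain
\[
\E\,\re^{sN v^*Hv}\le\E\,\re^{s\,g^*Hg}=\E\prod_{j=1}^N\frac1{1-s\cos(k\theta_j-\varphi)}\le(1-s^2)^{-N/2}.
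\]
The first step is Jensen's inequality in the variable $\|g\|^2$. The second holds because, given $U$, the squared moduli of the coordinates of $g$ in an orthonormal eigenbasis of $U$ are independent exponential variables of mean $1$. The third is \eqref{hadamard}, since the mean of $(1-s\cos(k\theta-\varphi))^{-1}$ over a period is $(1-s^2)^{-1/2}$. Finally, $(1-1/N)^{-N/2}\le2$ for $N\ge2$.
\end{proof}

\subsection{Verification of the assumptions.}

\begin{proof}[Proof of Theorem \ref{thm_CUE}]
Every $w\in\C$ satisfies $|w|\le\sqrt2\max_{0\le j\le 3}\Re(\ri^jw)$. Lemma \ref{lem_exp} and Markov's inequality therefore give
\[
\PP\big(\sqrt N|m_k|>x\big)\le8\re^{-x/\sqrt2}\qquad(k\ge1,\ x>0).
\]
Fix $\delta,\eta>0$ and let $L=\lceil N^{1+\delta}\rceil$. By a union bound, w.o.p.\ $\sqrt N|m_k|\le N^\eta-1$ for all $2\le k\le L+1$. For larger $k$ we use $|m_k|\le1$. If $|z|<1-N^{-\delta}$, then $|z|^L\le\re^{-N}\le N^{-1/2}$, and summing the series in \eqref{def_W} yields
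\[
|\W_2(z)|\le\Big(\frac{N^\eta-1}{\sqrt N}+|z|^L\Big)\frac{|z|^2}{1-|z|}\le\frac{N^\eta|z|^2}{\sqrt N(1-|z|)}.
\]
This is Assumption \ref{assA}.

For Assumption \ref{assB}, take $v=e_1$. Then $m_1$ is a coordinate of a uniform unit vector of $\C^N$, so $\PP(|\om|^2>y)=(1-y/N)^{N-1}$ for $0\le y\le N$, and $\E|\om|^2=1$. By the inequalities of Bernoulli and Markov, each of the events $|\om|\le N^{-\eta}$ and $|\om|\ge N^\eta$ has probability at most $N^{-2\eta}$.
\end{proof}

The proof of Assumption \ref{assA} uses only invariance under conjugation and \eqref{hadamard}. It therefore also covers invariant matrices with independent uniform eigenvalues, for which \eqref{hadamard} is an equality.

\section*{Appendix: on the time-dependent estimates}

The same argument gives the finer bounds of \cite[Thm.~9]{DR}. The only new ingredient is Harnack's monotonicity, which handles eigenvalues too close to the unit circle for \eqref{hyp} to apply.

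\begin{proposition}
Suppose that Assumptions \ref{assA} and \ref{assB} hold, and let $\alpha>\eps>0$. Then w.h.p.:
\begin{enumerate}[label=(\roman*)]
\item for all $|t|<N^{-\frac12-\alpha}$, the outlier satisfies $|\la-z_t|\le N^\eps|z_t|^2$, and all other eigenvalues have modulus at least $N^{-\eps}$;
\item for all $|t|>N^{-\frac12+\alpha}$, every eigenvalue satisfies $1-|\la|\le N^\eps/|z_t|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the event of Section \ref{sec_proof}, now with $R=1-N^{-1}$, and take $N$ large. For the outlier, \eqref{key} and \eqref{gap} give $|\la-z_t|\le6\kappa|z_t|^2$. As $6\kappa\le N^\eps$ and $\rho\ge N^{-\eps}$, part (i) follows.

For (ii), Proposition \ref{prop_det} covers $|\la|<R$, and the case $|\la|=1$ is trivial. So let $\la=r\zeta$ with $|\zeta|=1$ and $R\le r<1$. If $t<0$, then $|z_t|\le N^{\frac12+\eta}$, and the bound $1-r\le N^{-1}$ suffices.

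Suppose that $t>0$. Let $u_1,\dots,u_N$ be an orthonormal eigenbasis of $U$, with eigenvalues $\re^{\ri\theta_j}$. The function
\[
h(y):=\frac{1-y}{1+y}\big(2\Re\W(y\zeta)-1\big)=\sum_{j=1}^N|u_j^*v|^2\Big(1+\frac{y\,|1-\zeta\re^{-\ri\theta_j}|^2}{(1-y)^2}\Big)^{-1}
\]
is nonincreasing on $[0,1)$. At $r_0=1-N^{-1/2}<R$, the bounds \eqref{hyp} and $|m_1|\le1$ give $h(r_0)\le(3+2K)/\sqrt N$. Since $\W(\la)=1/(1-t)$ by Lemma \ref{lem_key},
\[
\frac{1-r}{2(1-t)}\le h(r)\le h(r_0)\le\frac{5K}{\sqrt N}.
\]
Hence $1-r\le10K(1-t)/\sqrt N\le10\kappa/|z_t|\le N^\eps/|z_t|$.
\end{proof}

\end{document}
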